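\documentclass[twoside,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[sort&compress,numbers]{natbib}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\hcrank{{\rm HC}_{\rm rank}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\IND}[1]{\mathbb{I}\{#1\}}

\begin{document}

\title{Rank-Based Detection of Sparse Positive Dependence:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of deciding whether a bivariate sample contains a small fraction of positively dependent pairs. Arias-Castro, Huang and Verzelen proved that, in a Gaussian mixture copula model, a higher criticism test built on rank differences attains the detection boundary in the dense and moderately sparse regimes. We give a short and elementary proof of their theorem. Once the ranks of the contaminated pairs are fixed, the remaining ranks are matched uniformly at random, and the sparse case comes down to counting the cells of a band from which a few rows and columns have been deleted. The dense case follows from an exact $L^2$ identity. We also obtain the matching lower bound from a single moment formula, without truncation.
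\end{abstract}

\section{Introduction}\label{sec:intro}

Mixtures in which one component has vanishing weight are a standard model for effects that concern only a few units in a large sample. Their detection theory goes back to \citet{ingster} and \citet{dj}, who treated a shift in a normal mean. It was extended to general univariate mixtures by \citet{caiwu} and to multivariate ones by \citet{kotekal}. When the null distribution is unknown, tests based on signs or ranks are available in several settings \cite{aw,zhao,stoepker}. Rank tests are harder to analyze, because the contaminated observations displace the ranks of all the others.

This paper concerns the bivariate problem of \citet{ahv}, in which contamination creates dependence and leaves the marginals untouched. Their main theorem says that a rank version of the higher criticism is first-order optimal outside the very sparse regime. We prove it by a shorter route, and we do the same for the lower bound that defines optimality. Both results are theirs, and our contribution is the proofs.

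\subsection{Gaussian Mixture Model}

The data $(X_1,Y_1),\dots,(X_n,Y_n)$ are iid with distribution
\begin{equation}\label{model}
(1-\eps)\,\cN(0,{\rm I})+\eps\,\cN(0,\Sigma_\rho),\qquad
\Sigma_\rho:=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},
\end{equation}
and a pair drawn from the second component is called contaminated. The hypotheses are
\begin{equation}\label{problem}
\cH_0:\eps=0\qquad\text{versus}\qquad\cH_1:\eps=n^{-\beta},\ \rho>0,
\end{equation}
with $\beta\in(0,1)$ fixed. For a fixed $\gamma>0$, the correlation is scaled in one of two ways.
\begin{enumerate}
\item[(a)] {\em Dense regime} ($\beta\le1/2$). Here $\rho=n^{-\gamma}$, and the detection boundary is $\gamma=1/2-\beta$.
\item[(b)] {\em Sparse regime} ($\beta>1/2$). Here $\rho=1-n^{-\gamma}$, and the detection boundary is $\gamma=4\beta-2$. The regime is {\em moderately sparse} if $\beta<3/4$ and {\em very sparse} if $\beta>3/4$.
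\end{enumerate}
The risk of a test is the sum of its two error probabilities. A test is {\em asymptotically powerful} if its risk tends to $0$, and {\em asymptotically powerless} if the limit inferior of its risk is at least $1$. In Section~\ref{sec:GMM} we show that every test is powerless on one side of the boundary.

\subsection{Gaussian Mixture Copula Model}

Let $\Phi$ be the standard normal distribution function. In the copula model, the pairs are iid and satisfy
\begin{equation}\label{copula}
F(X_i)=\Phi(Z_i^1),\qquad G(Y_i)=\Phi(Z_i^2),
\end{equation}
where $(Z_i^1,Z_i^2)$ has distribution \eqref{model}, and $F,G$ are unknown distribution functions, continuous and strictly increasing. The test of \cite{ahv} counts the pairs whose two ranks differ by at most $t$, standardizes the count, and maximizes over $t$. In Section~\ref{sec:GMCM} we show that it is powerful on the other side of the boundary, in the dense and moderately sparse regimes.

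The only earlier proof we know is the original one \cite[Th 2]{ahv}, and we keep its outline. We bound the statistic under $\cH_0$ by a union bound and exhibit one good threshold under $\cH_1$, which is $n/2$ in the dense regime. We relate ranks to observations through the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, and we count contaminated and uncontaminated pairs separately in the sparse regime. The simplifications are as follows.
\begin{itemize}
\item {\em Moderately sparse regime.} Most of the work in \cite{ahv} lies here. The uncontaminated pairs are re-ranked among themselves, the two systems of ranks are compared through four further empirical distribution functions, and the discrepancy is absorbed in a second, finely tuned threshold. We keep the original ranks and condition on those of the contaminated pairs, so that the whole comparison is replaced by the count \eqref{count}. We also take the threshold large enough to capture every contaminated pair. One argument then covers all $\gamma>4\beta-2$, whereas the threshold chosen in \cite{ahv} presupposes $\gamma<1$.
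\item {\em Dense regime.} The identity \eqref{L2} replaces a smoothness lemma for Gaussian integrals and a Taylor expansion.
\item {\em Null hypothesis.} A factorial moment bound, proved in a few lines, replaces the concentration inequality that \citet{chatterjee} obtained by Stein's method.
\end{itemize}

\section{Gaussian Mixture Model}\label{sec:GMM}

For $0\le\rho<1$, let $\ell$ be the density of $\cN(0,\Sigma_\rho)$ with respect to $\cN(0,{\rm I})$, evaluated at $(X,Y)$. In the coordinates $U=(X-Y)/\sqrt2$ and $V=(X+Y)/\sqrt2$, which are iid standard normal under $\cH_0$,
\[
\ell=(1-\rho^2)^{-1/2}\exp\Big(-\frac{\rho\,U^2}{2(1-\rho)}+\frac{\rho\,V^2}{2(1+\rho)}\Big).
\]
Since $\E_0[e^{sU^2/2}]=(1-s)^{-1/2}$ for $s<1$, and likewise for $V$, we get
\begin{equation}\label{moment}
\E_0[\ell^p]=(1-\rho^2)^{-(p-1)/2}\big(1-(p-1)^2\rho^2\big)^{-1/2},\qquad1\le p\le2.
\end{equation}
In particular, $\E_0[(\ell-1)^2]=\rho^2/(1-\rho^2)$.

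\subsection{The likelihood ratio test}

\begin{thm}[{\cite[Th 1]{ahv}}]\label{thm:lower}
In problem \eqref{problem} under model \eqref{model}, every test, including the likelihood ratio test, is asymptotically powerless if $\rho=n^{-\gamma}$ with $\gamma>1/2-\beta$, or if $\rho=1-n^{-\gamma}$ with $\gamma<4\beta-2$.
\end{thm}

The same then holds under \eqref{copula}, where the data are a bijective image of data from \eqref{model}. We use the Hellinger distance, as do \cite{caiwu,kotekal}.

\begin{proof}
The likelihood ratio $L$ is a product of $n$ independent copies of $L_1=1+\eps(\ell-1)$, and by the Neyman--Pearson lemma the smallest possible risk is $1-\frac12\E_0|L-1|$. Put $h=\E_0[(\sqrt{L_1}-1)^2]=2-2\E_0\sqrt{L_1}$. By the Cauchy--Schwarz inequality and $\E_0[(\sqrt L+1)^2]\le4$,
\[
\big(\tfrac12\E_0|L-1|\big)^2\le\E_0[(\sqrt L-1)^2]=2-2(1-h/2)^n\le nh.
\]
For $x\ge-1$ and $1\le p\le2$ we have $(\sqrt{1+x}-1)^2\le\min(|x|,x^2)\le|x|^p$. It is therefore enough to find $p\in[1,2]$ such that
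\begin{equation}\label{goal}
n\eps^p\E_0|\ell-1|^p\to0.
\end{equation}

\medskip\noindent{\em Dense regime.}
With $p=2$, the quantity in \eqref{goal} equals $n^{1-2\beta-2\gamma}/(1-\rho^2)$, which tends to $0$.

\medskip\noindent{\em Sparse regime.}
For fixed $p<2$, the last factor in \eqref{moment} is bounded. As $|\ell-1|^p\le\ell^p+1$, the quantity in \eqref{goal} is $O(n^{1-p\beta+(p-1)\gamma/2})$. This exponent is negative at $p=2$, and hence also for some $p<2$.
\end{proof}

\section{Gaussian Mixture Copula Model}\label{sec:GMCM}

Let $R_i$ be the rank of $X_i$ among $X_1,\dots,X_n$, let $S_i$ be the rank of $Y_i$ among $Y_1,\dots,Y_n$, and put $D_i=|R_i-S_i|$. The observations in \eqref{copula} have the same ranks as the latent variables, so we may take $F=G=\Phi$ and work under \eqref{model}. There are almost surely no ties.

\subsection{The higher criticism rank test}

Write $[n]=\{1,\dots,n\}$. For an integer $0\le t\le n/2$, consider the band and the count
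\[
\cB_t:=\{(r,s)\in[n]^2:|r-s|\le t\},\qquad\Delta(t):=\sum_{i=1}^n\IND{(R_i,S_i)\in\cB_t}.
\]
The test rejects when
\[
\hcrank:=\max_{0\le t\le n/2}\frac{\Delta(t)-nu(t)}{\sqrt{nu(t)(1-u(t))}},\qquad
u(t):=\frac{|\cB_t|}{n^2}=1-\frac{(n-t)(n-t-1)}{n^2},
\]
is large. Each row and each column of the band has between $1$ and $2t+1$ cells. From this and the formula for $u(t)$,
\begin{equation}\label{u}
1\le nu(t)\le2t+1,\qquad1-u(t)\ge\frac14-\frac1{2n}.
\end{equation}

\begin{thm}[{\cite[Th 2]{ahv}}]\label{thm:main}
In problem \eqref{problem} under model \eqref{copula}, assume one of the following:
\begin{enumerate}
\item[\rm(a)] $\rho=n^{-\gamma}$ with $0<\gamma<1/2-\beta$;
\item[\rm(b)] $1/2<\beta<3/4$ and $\rho=1-n^{-\gamma}$ with $\gamma>4\beta-2$.
\end{enumerate}
Then the test that rejects when $\hcrank\ge36\log n$ is asymptotically powerful. More precisely, $\P_0(\hcrank\ge36\log n)\le n^{-1/2}$ for all $n\ge4$, and $\P_1(\hcrank\ge n^\eta)\to1$ for some $\eta>0$.
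\end{thm}

The proof uses Lemma~\ref{lem:perm}, an elementary fact about random permutations that is stated and proved right after it. It also uses the DKW inequality \cite{massart}: if $\hat F$ is the empirical distribution function of $n$ iid variables with distribution function $\Phi$, then $\P(\|\hat F-\Phi\|_\infty>x)\le2e^{-2nx^2}$ for all $x>0$.

\begin{proof}
We treat the two hypotheses in turn.

\medskip\noindent{\em Under the null hypothesis}\\
The map $R_i\mapsto S_i$ is a uniform permutation of $[n]$, so Lemma~\ref{lem:perm} applies to $\Delta(t)$ with $\mu=nu(t)\ge1$. Let $n\ge4$ and $k=\lceil3\sqrt\mu\log n\rceil$. Since $1-u(t)\ge1/8$ by \eqref{u},
\[
3k\le12\sqrt\mu\log n\le36(\log n)\sqrt{\mu(1-u(t))},\qquad
\frac{k^2}{\mu+k}\ge\frac12\min\Big(\frac{k^2}\mu,k\Big)\ge\frac32\log n.
\]
Each term in the maximum defining $\hcrank$ thus reaches $36\log n$ with probability at most $n^{-3/2}$. There are at most $n$ terms, which proves the first claim.

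\medskip\noindent{\em Under the alternative hypothesis}\\
The $X_i$ are still iid standard normal, and so are the $Y_i$. Their empirical distribution functions satisfy $\hat F(X_i)=R_i/n$ and $\hat G(Y_i)=S_i/n$. With $\delta:=(\log n)/\sqrt n$, the DKW inequality shows that, with probability tending to $1$,
\begin{equation}\label{dkw}
D_i/n\le|\Phi(X_i)-\Phi(Y_i)|+\delta\quad\text{for all }i\in[n].
\end{equation}
In each regime we bound $\hcrank$ from below by the term at a single $t$.

\medskip\noindent{\em Dense regime.}
Take $t=\lfloor n/2\rfloor$, and let $W$ be the number of pairs $(X_i,Y_i)$ in
\[
K_n:=\{(x,y):|\Phi(x)-\Phi(y)|>1/2-\delta\}.
\]
When \eqref{dkw} holds, every pair with $D_i>t$ lies in $K_n$, so that $\Delta(t)\ge n-W$. The variable $W$ is binomial with parameters $n$ and
\[
q=\P_0(K_n)+\eps\E_0[\ell-1;K_n]=(1/2+\delta)^2+\eps\E_0[\ell-1;K_n].
\]
Because $\E_0[(\ell-1)XY]=\rho$ and $\E_0[X^2Y^2]=1$, formula \eqref{moment} gives
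\begin{equation}\label{L2}
\E_0[(\ell-1-\rho XY)^2]=\frac{\rho^2}{1-\rho^2}-2\rho^2+\rho^2=\frac{\rho^4}{1-\rho^2}.
\end{equation}
By the Cauchy--Schwarz inequality, $\E_0[\ell-1;K_n]=\rho\E_0[XY;K_n]+O(\rho^2)$. The indicator of $K_n$ converges pointwise to that of $\{|\Phi(x)-\Phi(y)|\ge1/2\}$, a set of null-hypothesis probability $1/4$ on which $xy<0$. By dominated convergence, $\E_0[XY;K_n]\to-c$ for some $c>0$. Since $\beta+\gamma<1/2$, we have $\delta=o(\eps\rho)$, and so
\[
q=1/4-(c+o(1))\,\eps\rho.
\]
Now $W=nq+O_P(\sqrt n)$ and $\sqrt n=o(n\eps\rho)$. Using \eqref{u},
\[
\Delta(t)-nu(t)\ge n/4-1/2-W=(c+o_P(1))\,n\eps\rho
\]
with probability tending to $1$. Dividing by $\sqrt{nu(t)(1-u(t))}\le\sqrt n$ proves the second claim for any $0<\eta<1/2-\beta-\gamma$.

\medskip\noindent{\em Moderately sparse regime.}
The assumptions $\beta<3/4$ and $\gamma>4\beta-2$ allow us to fix $a$ with
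\begin{equation}\label{a}
2\beta-1<a<\min(1/2,\gamma/2).
\end{equation}
Take $t=\lfloor n^{1-a}\rfloor$, so that $t=o(n)$ and $\sqrt t=o(n^{1-\beta})$. Let $J$ be the set of indices of the contaminated pairs. Its size $m$ is binomial, so $m=(1+o_P(1))\,n^{1-\beta}$, and in particular $n-m\ge2$ with probability tending to $1$.

We first count the contaminated pairs in the band. For such a pair, $X_i-Y_i\sim\cN(0,2n^{-\gamma})$, whence
\[
\P_1\big(|X_i-Y_i|>n^{-a}\text{ for some }i\in J\big)\le2n\exp(-n^{\gamma-2a}/4)\to0.
\]
As $\Phi$ is $\frac12$-Lipschitz and $\delta=o(n^{-a})$, \eqref{dkw} shows that, with probability tending to $1$, $D_i\le n^{1-a}$ for all $i\in J$. In that case all $m$ contaminated pairs are counted in $\Delta(t)$.

Now let $A$ be the number of uncontaminated pairs counted in $\Delta(t)$. Condition on $J$, on all the $X_i$, on $(Y_i)_{i\in J}$, and on the unordered set $\{Y_i:i\notin J\}$. This fixes the sets
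\[
\mathcal R:=\{R_i:i\notin J\},\qquad\mathcal S:=\{S_i:i\notin J\}.
\]
Given $J$, the variables $(Y_i)_{i\notin J}$ are iid and independent of all the other observations, so their order remains uniformly random. The map $R_i\mapsto S_i$, $i\notin J$, is therefore a uniform bijection from $\mathcal R$ to $\mathcal S$. Lemma~\ref{lem:perm} applies to $A$ with $N=n-m$ and $B=\cB_t\cap(\mathcal R\times\mathcal S)$.

The set $B$ is the band with $m$ rows and $m$ columns deleted, and each row or column has at most $2t+1$ cells. Hence $n^2u(t)-2m(2t+1)\le|B|\le N(2t+1)$, and the conditional mean $\mu=|B|/N\ge|B|/n$ satisfies
\begin{equation}\label{count}
nu(t)-\frac{2m(2t+1)}n\le\mu\le2t+1.
\end{equation}
The conditional variance is at most $3(2t+1)$, so $A=\mu+O_P(\sqrt t)$ by Chebyshev's inequality. Adding the two counts, we find that, with probability tending to $1$,
\[
\Delta(t)-nu(t)\ge m-\frac{2m(2t+1)}n-O_P(\sqrt t)=(1+o_P(1))\,n^{1-\beta}.
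\]
Dividing by $\sqrt{nu(t)(1-u(t))}\le\sqrt{3n^{1-a}}$ proves the second claim for any $0<\eta<(a-2\beta+1)/2$.
\end{proof}

\begin{lem}\label{lem:perm}
Let $N\ge2$, let $B\subset[N]^2$, and let $\pi$ be a uniform permutation of $[N]$. Put $A=\#\{r:(r,\pi(r))\in B\}$ and $\mu=|B|/N$. Then $\E A=\mu$, $\Var A\le3\mu$, and
\[
\P(A\ge\mu+3k)\le\exp\Big(-\frac{k^2}{\mu+k}\Big)\quad\text{for every integer }k\ge1.
\]
\end{lem}

\begin{proof}
Write $(x)_k=x(x-1)\cdots(x-k+1)$. For $k\le N$, any $k$ distinct cells all lie on the graph of $\pi$ with probability $1/(N)_k$ if they occupy distinct rows and distinct columns, and with probability $0$ otherwise. Summing over ordered $k$-tuples of distinct cells of $B$,
\begin{equation}\label{factorial}
\E[(A)_k]\le|B|^k/(N)_k,
\end{equation}
with equality for $k=1$. The case $k=2$ gives $\Var A\le\mu+\mu^2/(N-1)\le3\mu$, since $\mu\le N$.

For the tail bound, put $x=\mu+3k$. We may assume $x\le N$, as otherwise the probability is $0$. For $0\le j<k$,
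\[
(N-j)(x-j)\ge Nx-j(N+x)\ge N(x-2k)=N(\mu+k).
\]
Markov's inequality for $(A)_k$, together with \eqref{factorial}, then yields
\[
\P(A\ge x)\le\frac{|B|^k}{(N)_k(x)_k}\le\Big(\frac\mu{\mu+k}\Big)^k\le\exp\Big(-\frac{k^2}{\mu+k}\Big).\qedhere
\]
\end{proof}

\begin{rem}
The tools above are classical. Deriving tail bounds from factorial moments is the method of \citet{sss}. Bounds of the same type as in Lemma~\ref{lem:perm} follow from \cite[Prop 1.1]{chatterjee}, and the exact variance is in \cite{hoeffding}. The conditioning step rests on the independence of ranks and order statistics in an iid sample. Identity \eqref{L2} is the remainder in Mehler's expansion of $\ell$ after the linear term, and the coefficient $\E_0[XY;\,\cdot\,]$ is the one that appears in \cite[Lem 1]{ahv}.
\end{rem}

\section{Discussion}\label{sec:discussion}

\paragraph{Calibration by permutation}
The null distribution of $\hcrank$ is its permutation distribution. Under either alternative in Theorem~\ref{thm:main}, the permutation p-value is therefore at most $n^{-1/2}$ with probability tending to $1$. The permutation test thus has power tending to $1$ at any fixed level, and it is asymptotically powerful at any level $\alpha_n\to0$ with $\alpha_n\ge n^{-1/2}$.

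\paragraph{Other contaminations}
In the moderately sparse regime we used two properties of the contaminated component. Its marginals are standard normal, and for some $a\in(2\beta-1,1/2)$ all contaminated pairs satisfy $|X_i-Y_i|\le n^{-a}$ with probability tending to $1$. The proof applies to any component with these properties, whether or not it is jointly normal. This includes the case $\rho=1$.

\paragraph{The very sparse regime}
Condition \eqref{a} shows where the value $3/4$ comes from. The band must be wider than $\sqrt n$, the scale on which ranks fluctuate, in order to capture the contaminated pairs. It must also be narrower than $(n\eps)^2$ for those pairs to stand out against the fluctuations of the count. Both requirements can be met only when $\beta<3/4$. It is conjectured in \cite{ahv} that no rank test has asymptotic power when $\beta>3/4$, and we do not address that conjecture here.

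\small
\begin{thebibliography}{99}

\bibitem[Arias-Castro et~al.(2020)]{ahv}
E.~Arias-Castro, R.~Huang, and N.~Verzelen.
\newblock Detection of sparse positive dependence.
\newblock \emph{Electronic Journal of Statistics}, 14(1):702--730, 2020.
\newblock Numbering and comparisons refer to arXiv:1811.07105.

\bibitem[Arias-Castro and Wang(2017)]{aw}
E.~Arias-Castro and M.~Wang.
\newblock Distribution-free tests for sparse heterogeneous mixtures.
\newblock \emph{TEST}, 26(1):71--94, 2017.

\bibitem[Cai and Wu(2014)]{caiwu}
T.~T. Cai and Y.~Wu.
\newblock Optimal detection of sparse mixtures against a given null distribution.
\newblock \emph{IEEE Transactions on Information Theory}, 60(4):2217--2232, 2014.

\bibitem[Chatterjee(2007)]{chatterjee}
S.~Chatterjee.
\newblock Stein's method for concentration inequalities.
\newblock \emph{Probability Theory and Related Fields}, 138(1):305--321, 2007.

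\bibitem[Donoho and Jin(2004)]{dj}
D.~Donoho and J.~Jin.
\newblock Higher criticism for detecting sparse heterogeneous mixtures.
\newblock \emph{The Annals of Statistics}, 32(3):962--994, 2004.

\bibitem[Hoeffding(1951)]{hoeffding}
W.~Hoeffding.
\newblock A combinatorial central limit theorem.
\newblock \emph{The Annals of Mathematical Statistics}, 22(4):558--566, 1951.

\bibitem[Ingster(1997)]{ingster}
Y.~I. Ingster.
\newblock Some problems of hypothesis testing leading to infinitely divisible distributions.
\newblock \emph{Mathematical Methods of Statistics}, 6(1):47--69, 1997.

\bibitem[Kotekal(2021)]{kotekal}
S.~Kotekal.
\newblock Statistical limits of sparse mixture detection.
\newblock arXiv:2104.02507, 2021.

\bibitem[Massart(1990)]{massart}
P.~Massart.
\newblock The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\newblock \emph{The Annals of Probability}, 18(3):1269--1283, 1990.

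\bibitem[Schmidt et~al.(1995)]{sss}
J.~P. Schmidt, A.~Siegel, and A.~Srinivasan.
\newblock Chernoff--Hoeffding bounds for applications with limited independence.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 8(2):223--250, 1995.

\bibitem[Stoepker et~al.(2023)]{stoepker}
I.~V. Stoepker, R.~M. Castro, and E.~Arias-Castro.
\newblock Sparse anomaly detection across referentials: A rank-based higher criticism approach.
\newblock arXiv:2312.04924, 2023.

\bibitem[Zhao et~al.(2017)]{zhao}
S.~D. Zhao, T.~T. Cai, and H.~Li.
\newblock Optimal detection of weak positive latent dependence between two sequences of multiple tests.
\newblock \emph{Journal of Multivariate Analysis}, 160:169--184, 2017.

\end{thebibliography}

\end{document}
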